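\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Gal}{\operatorname{Gal}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An Elementary Proof of Miller's Bound for Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bian and Yang showed that every irreducible character of a finite solvable group is zero or a root of unity on at least half of the group. We give a short proof by averaging over cosets of the terms of the derived series. It needs only basic character theory and Kronecker's theorem on algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}

For an irreducible character $\chi$ of a finite group $G$, consider the proportion
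\[
\lambda(\chi)=\frac{|\{g\in G:\chi(g)\text{ is zero or a root of unity}\}|}{|G|}.
\]
The inequality $\lambda(\chi)\geq1/2$ was conjectured by Miller \cite{Miller}, who proved it for nilpotent groups; see also \cite[Conjecture~7.5]{NavarroSurvey}. Groups with a Sylow tower were treated by Moret\'o and Navarro \cite{MoretoNavarro}. The conjecture fails in general, by an example of Navarro and Sambale (see \cite{BianYang}), but Bian and Yang \cite{BianYang} recently established the solvable case. This note gives a simpler proof of their theorem.

\begin{theorem}[Bian--Yang]\label{thm:main}
Every irreducible character $\chi$ of a finite solvable group $G$ satisfies
\[
\lambda(\chi)\geq\frac12.
\]
\end{theorem}

The proof in \cite{BianYang} induces $\chi$ from a primitive character $\beta$ and rests on Wilde's theorem that the values of $|\beta|^2$ are rational integers \cite[Theorem~B]{Wilde}. Wilde obtains this by using projective representations to factor $\beta$ over a central extension, and then evaluating each factor by means of a fully ramified section. Our proof avoids Wilde's theorem and the theory behind it, and it does not use induced characters. Solvability enters only through the fact that the derived series reaches $1$.

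The ingredients are classical. Bounding all conjugates of an average of roots of unity is Burnside's device \cite[Theorem~3.8]{Isaacs}. Averages over cosets of a normal subgroup occur in \cite[Chapter~8]{Isaacs}, and Breuer, Joswig and Malle \cite{BJM} use them to find zeros of nonnegative characters of solvable groups. Also related is Navarro's extension to cosets of Burnside's theorem on zeros \cite{NavarroZeros}. Here we twist the coset averages by linear characters of the normal subgroup.

Our notation is as follows. For a finite group $N$, we denote by $N'$ its derived subgroup, by $\Lin(N)$ its group of linear characters, and by $1_N$ its principal character. Once $\chi\in\Irr(G)$ is given, we put
\[
m(X)=\frac1{|X|}\sum_{x\in X}|\chi(x)|^2
\]
for each nonempty subset $X$ of $G$.

Let $K=\mathbb Q(e^{2\pi i/|G|})$, a field containing all character values of all subgroups of $G$. Complex conjugation belongs to the abelian group $\Gal(K/\mathbb Q)$, so
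\begin{equation}\label{eq:galois}
\sigma(|z|^2)=|\sigma(z)|^2\geq0\qquad\text{for all }z\in K\text{ and }\sigma\in\Gal(K/\mathbb Q).
\end{equation}
By \emph{Kronecker's theorem} \cite{Kronecker} we mean the fact that a nonzero algebraic integer is a root of unity if none of its conjugates has absolute value greater than $1$.

The whole argument rests on one lemma, which is valid in every finite group.

\section{Coset averages}

\begin{lemma}\label{lem:descent}
Let $\chi\in\Irr(G)$, let $N\trianglelefteq G$, and let $g\in G$ satisfy $m(gN)=1$. Then $\chi$ vanishes on at least half of $gN$, or else $m(xN')=1$ for every $x\in gN$.
\end{lemma}

\begin{proof}
For $\mu\in\Lin(N)$, put
\begin{equation}\label{eq:c}
c_\mu=\frac1{|N|}\sum_{n\in N}|\chi(gn)|^2\,\overline{\mu(n)}.
\end{equation}
The hypothesis says that $c_{1_N}=1$.

Assume first that $c_\mu=0$ for all $\mu\neq1_N$. For $y,n\in N$, the sum $\sum_{\mu\in\Lin(N)}\mu(y)\overline{\mu(n)}$ equals $|N:N'|$ if $n\in yN'$, and equals $0$ otherwise. Hence
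\[
m(gyN')=\sum_{\mu\in\Lin(N)}c_\mu\,\mu(y)=1
\]
for every $y\in N$, which is the second alternative.

Assume now that $c_\mu\neq0$ for some $\mu\neq1_N$. We claim that $c_\mu$ is an algebraic integer. Let $W$ be a left $\mathbb CG$-module affording the character $\chi\overline\chi=|\chi|^2$, and write $W=\bigoplus_{\theta\in\Irr(N)}W_\theta$ for its decomposition into isotypic components under $N$. The element
\[
e=\frac1{|N|}\sum_{n\in N}\overline{\mu(n)}\,n
\]
acts as the identity on $W_\mu$ and as zero on the other components, and $c_\mu$ is the trace of $ge$ on $W$. Since $N$ is normal, $g$ permutes the components. If it moved $W_\mu$, then all diagonal blocks of $ge$ would be zero, contrary to $c_\mu\neq0$. Thus $gW_\mu=W_\mu$, and $c_\mu$ is the trace of $g$ on $W_\mu$. This is a sum of roots of unity, which proves the claim.

For every $\sigma\in\Gal(K/\mathbb Q)$, the triangle inequality and \eqref{eq:galois} give
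\begin{equation}\label{eq:triangle}
|\sigma(c_\mu)|\leq\frac1{|N|}\sum_{n\in N}\sigma\bigl(|\chi(gn)|^2\bigr)=\sigma\bigl(m(gN)\bigr)=1.
\end{equation}
By Kronecker's theorem, $|c_\mu|=1$. So \eqref{eq:triangle} is an equality when $\sigma$ is the identity, and all nonzero terms of \eqref{eq:c} must have the same argument. In other words, $\mu$ is constant on the set
\[
\{n\in N:\chi(gn)\neq0\}.
\]
This set therefore lies in a single coset of the proper subgroup $\ker\mu$ of $N$, and it has at most $|N|/2$ elements. This is the first alternative.
\end{proof}

\section{Solvable groups}

Applying the lemma along the derived series gives the bound one coset at a time.

\begin{theorem}\label{thm:coset}
Let $N$ be a solvable normal subgroup of a finite group $G$, let $\chi\in\Irr(G)$, and let $g\in G$ satisfy $m(gN)=1$. Then $\chi$ is zero or a root of unity on at least half of $gN$.
\end{theorem}

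\begin{proof}
We argue by induction on $|N|$. If $N=1$, then $|\chi(g)|^2=1$. By \eqref{eq:galois}, all conjugates of the algebraic integer $\chi(g)$ have absolute value $1$, so $\chi(g)$ is a root of unity by Kronecker's theorem.

Let $N>1$. We are done if $\chi$ vanishes on at least half of $gN$. Otherwise, by Lemma~\ref{lem:descent}, the coset $gN$ is a disjoint union of cosets $xN'$ with $m(xN')=1$. The subgroup $N'$ is solvable, normal in $G$, and smaller than $N$. By induction, $\chi$ is zero or a root of unity on at least half of each of these cosets, and hence on at least half of $gN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\chi$ is irreducible, $m(G)=1$. Apply Theorem~\ref{thm:coset} with $N=G$ and $g=1$.
\end{proof}

The constant $1/2$ arose only from the estimate $|N:\ker\mu|\geq2$ in Lemma~\ref{lem:descent}. That index is in fact at least the smallest prime divisor $p$ of $|G|$, so the same proof gives
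\[
\lambda(\chi)\geq1-\frac1p
\]
for every nontrivial finite solvable group $G$ and every $\chi\in\Irr(G)$. In particular, $\lambda(\chi)\geq2/3$ for solvable groups of odd order.

\end{document}
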